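\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
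\newcommand{\cO}{\mathcal O}
\setlist[enumerate]{itemsep=3pt,topsep=4pt}

\title{A short proof of convergence of the Calabi flow\\
in the controlled K\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Zheng proved that Calabi flows of small energy in a real
class of the controlled K\"ahler cone all have the same extremal
orbifold limit, and that this limit is a cscK metric on the original
surface when the class is K-polystable. We give a short proof of their
theorem in full. A map of degree one identifies the cohomology of each
limit, and an invariant flag controls the flow in a Hilbert scheme.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

In a series of four papers, Li, Wang and Zheng study the Calabi flow on
K\"ahler surfaces. They obtain long-time existence in \cite{LongTime},
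orbifold limits along subsequences in \cite{Compactness}, and uniqueness
of the limit in polarized classes in \cite{Polarized}. The last paper
\cite{LWZ} treats real classes and arbitrary admissible initial metrics.
Our purpose is to give a simpler proof of its main theorem.

Let $M$ be a compact connected K\"ahler surface and $c=c_1(M)$. For a
K\"ahler form $\omega\in2\pi\Omega$ we write $dV=\omega^2/2$ and
$V=2\pi^2\Omega^2$. The complex scalar curvature is $S$, its mean is
$\bar S=2c\cdot\Omega/\Omega^2$, and the Calabi flow is
$\partial_t\omega=\ddc S$. The controlled cone $\mathcal U$ consists of
the real K\"ahler classes with
\[
 c\cdot\Omega>0,\qquad
 \delta(\Omega)\coloneqq c^2-\frac{2(c\cdot\Omega)^2}{3\Omega^2}>0 .
\]
We call a smooth K\"ahler metric in $2\pi\Omega$ \emph{admissible} if
$\int_M(S-\bar S)^2dV<8\pi^2\delta(\Omega)$. Let $C_S(\omega)$ be the
best constant in
$\|u\|_4^2\leq C_S(\omega)(\|\nabla u\|_2^2+V^{-1/2}\|u\|_2^2)$.
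Geometric convergence and cohomological K-stability are recalled in
Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{LWZ}}]\label{thm:main}
Let $\Omega\in\mathcal U$ and let $\omega_0\in2\pi\Omega$ be admissible.
The Calabi flow $\omega(t)$ starting at $\omega_0$ is smooth for all
$t\geq0$, has bounded Sobolev constants, and satisfies the following.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Its subsequential limits are all holomorphically isometric to one
extremal orbifold $(Z,\omega_Z)$, and the whole flow converges
geometrically to $(Z,\omega_Z)$. Every admissible initial metric in
$2\pi\Omega$ gives the same limit.
\item If $(M,\Omega)$ is cohomologically K-semistable, then $\omega_Z$
has constant scalar curvature (is cscK).
\item If $(M,\Omega)$ is cohomologically K-polystable, then $Z$ is smooth
and some biholomorphism $F:M\to Z$ makes $F^*\omega_Z$ a cscK metric in
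$2\pi\Omega$.
\item Assume $\Aut^0(M)=\{1\}$. Let $D\subset\mathcal U$ be a connected
set of cohomologically K-polystable classes with $\Omega\in D$. Then for
each $B\in D$ there is exactly one cscK metric in $2\pi B$, and it depends
locally smoothly on $B$.
\end{enumerate}
In \textnormal{(2)} and \textnormal{(3)}, stability is needed only for
test configurations with normal, reduced and irreducible central fibre.
\end{theorem}

We use no result proved in \cite{LWZ}. From the rest of the series we
take two inputs, on which \cite{LWZ} also relies. One is the existence
and compactness theorem, which supplies the flow and the limits named in
the statement. The other is the orbifold version of the
Berman--Berndtsson uniqueness theorem in a polarized class. They are
stated as Theorems~\ref{thm:flow} and~\ref{thm:polarized}.

\medskip
\noindent\textbf{Outline of proof.}
We write $\Omega$ as a positive combination of finitely many very ample
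classes. Orthonormal sections then turn the flow at integer times into a
sequence $x_{n+1}=g_nx_n$ in a Hilbert scheme.

\smallskip
\noindent\emph{A map of degree one identifies the cohomology of a limit.}
Collapsing the bubbles gives a map $M\to Z$, which embeds $H^2(Z)$ in the
Lorentzian space $H^2(M)$. The image contains $\Omega$. The irregularity
and geometric genus of $Z$ vanish at once. Curves on all limits have
classes in one lattice, so the same bundles are ample on all limits.

\smallskip
\noindent\emph{One time step converges to the extremal motion.}
The embeddings at times $n$ and $n+1$ both subconverge. A projective
transformation is determined by finitely many points, so $g_n$
subconverges too. Up to a unitary factor its limit is $e^\Lambda$, where
$\Lambda$ is the extremal field. Only countably many spectra are possible
for $\Lambda$, so the spectrum does not depend on the subsequence.

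\smallskip
\noindent\emph{An invariant flag puts all limits in one orbit closure.}
The maps $g_n^{-1}$ contract a ball in a flag variety. This makes the
$g_n$ block triangular, and all limits of $x_n$ then lie in one orbit
closure of the centralizer of $\Lambda$. That closure contains only
finitely many orbits with reductive stabilizer. Connectedness leaves one
limit. The same two facts give the test configurations for (2)--(4).

\medskip
\noindent\textbf{Relations to earlier work.}
The general plan is that of \cite{LWZ}, which follows Chen--Sun--Wang
\cite{CSW}. We keep from \cite{LWZ} the auxiliary bundles with their
harmonic metrics, the use of adjunction for ampleness, and the
countability of spectra. The comparison of two flows by Darvas's
inequality is also from \cite{LWZ}, and goes back to
\cite[Section~4]{CSW}. Lemma~\ref{lem:flag} is a form of a result of
\cite[Section~2]{CSW}, proved here by a contraction argument in the style
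of Hadamard and Perron. Lemma~\ref{lem:slice} is Donaldson's slice
argument \cite{Donaldson}, and its last assertion is close to the
uniqueness argument in \cite[Section~2]{CSW}. The topology of orbifold
limits was used by Chen--LeBrun--Weber \cite{CLW} to exclude bubbles, and
by Zhang--Zhou \cite{ZZ} to prove Hilbert convergence of polarized cscK
surfaces. Li--Wang \cite{LW} show that every K-semistable class in
$\mathcal U$ contains admissible metrics. This gives another route from
(3) to (4), through estimates that we do not need.

The simplifications are these. Lemma~\ref{lem:marking} replaces the
analytic construction of the marking, the integral curvature estimates
and the computation of $\chi(\cO_Z)$ in \cite[Section~3]{LWZ}. The
convergence of Gram matrices on time windows \cite[Lemma~4.1]{LWZ}, with
its Harnack argument, is replaced by Lemma~\ref{lem:step}. One
Chern--Weil computation replaces the equivariant orbifold index theorem.
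The finite-dimensional theory quoted in \cite{LWZ} is reduced to two
lemmas, both proved below. Finally, we neither match the extremal fields
of two flows nor merge two degenerations into one. We do not treat the
equivariant refinements or the example in \cite{LWZ}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:aux} embeds all limits in one product of projective
spaces. Section~\ref{sec:conv} proves parts (1)--(3), and
Section~\ref{sec:cont} proves part (4).

\section{Preliminaries}\label{sec:prelim}

If $\mathcal U$ is nonempty, the plurigenera of $M$ vanish and $c^2>0$,
so $M$ is rational by the classification of surfaces. Thus $M$ is simply
connected, and $\Pic(M)=H^2(M,\Z)$ is a unimodular lattice of signature
$(1,b_2-1)$.

An \emph{orbifold} will be a compact connected K\"ahler orbifold of
dimension two whose singular points are modelled on $\C^2/\Gamma$, with
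$\Gamma\subset U(2)$ acting freely on $S^3$. Forms and metrics are smooth
in orbifold charts. Line bundles and cohomology refer to the underlying
normal surface, which has rational singularities. Since $\Gamma$ is the
local fundamental group, Hartogs' theorem lifts biholomorphisms of the
underlying surfaces to the charts.

\subsection{Compactness theorems}

\begin{definition}\label{def:limit}
Fix a K\"ahler class $\Omega$ and a constant $C_S$. Let
$\omega_j\in2\pi\Omega_j$ be K\"ahler metrics on $M$ with
$\Omega_j\to\Omega$ and $C_S(\omega_j)\leq C_S$. We write
$\omega_j\to(Z,\omega_Z)$, and call the orbifold $Z$ a \emph{limit}, if
$\Vol(\omega_Z)=2\pi^2\Omega^2$ and the following holds. There are a
finite set $\Sigma$ containing the singular points, and embeddings
$\Phi_j$ into $M$ of domains exhausting $Z^\circ\coloneqq Z\setminus\Sigma$,
under which the metrics and complex structures converge in
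$C^\infty_{\mathrm{loc}}(Z^\circ)$.
\end{definition}

For an extremal orbifold put $F_\tau\coloneqq\exp(\frac\tau2\nabla S)$.
This is a one-parameter group of biholomorphisms.

\begin{theorem}[{\cite[Corollary~1.3 and its proof]{LongTime},
\cite[Theorem~1.1]{Compactness}}]\label{thm:flow}
For $\Omega\in\mathcal U$, the Calabi flow from an admissible metric is
smooth on $[0,\infty)$ and $\sup_tC_S(\omega(t))<\infty$. Every sequence
$t_j\to\infty$ has a subsequence along which
\[
 \omega(t_j+\tau)\to(Z,F_\tau^*\omega_Z),\qquad\tau\in\R,
\]
for an extremal orbifold $(Z,\omega_Z)$. The maps $\Phi_j$ do not depend
on $\tau$, and the convergence is locally smooth in space and time. It
also holds in the Gromov--Hausdorff sense, uniformly for bounded $\tau$,
through correspondences that are independent of $\tau$ and contain the
graphs of the $\Phi_j$.
\end{theorem}

The whole flow \emph{converges geometrically} to $(Z,\omega_Z)$ if this
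convergence holds along every sequence $t_j\to\infty$, without
extraction.

\begin{theorem}[{\cite{TV,TV2}}]\label{thm:static}
Let $\omega_j\in2\pi\Omega_j$ be cscK, with
$\Omega_j\to\Omega\in\mathcal U$. Then the Sobolev constants are bounded,
and a subsequence converges to a cscK orbifold in the sense of
Definition~\ref{def:limit}.
\end{theorem}

Here the Yamabe constants are positive with square at least
$96\pi^2\delta(\Omega_j)$, which gives the Sobolev bound
\cite[Section~5]{CLW}. The $L^2$ norm of the curvature is bounded by
Chern--Weil theory, and the volume converges because volume ratios are
bounded above. See also \cite[Theorem~1.3]{ChenWeber} and
\cite[Section~2]{ZZ}.

\subsection{Extremal metrics on an orbifold}

Let $(Z,\omega_Z)$ be extremal, with $H^1(Z,\cO)=H^2(Z,\cO)=0$. We use
three classical facts. Their proofs need only Hodge theory, integration
by parts and the implicit function theorem, and are the same on
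orbifolds.
\begin{enumerate}[label=\textnormal{(E\arabic*)}]
\item The holomorphic vector fields commuting with $\nabla S$ form the
complexification of the algebra of Killing fields, and
$I\coloneqq\Isom^0(\omega_Z)$ is maximal compact in $\Aut^0(Z)$
\cite{Calabi}.
\item Every class near $[\omega_Z]$ contains an $I$-invariant extremal
metric, which tends smoothly to $\omega_Z$ as the class tends to
$[\omega_Z]$ \cite{LS}.
\item Cohomologous $I$-invariant extremal metrics have the same extremal
field $\nabla S$ \cite{FM}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~2.5]{Polarized}; \cite{BB} for manifolds}]
\label{thm:polarized}
Let $A$ be an ample line bundle on an orbifold $Z$ with $H^1(Z,\cO)=0$.
If two extremal metrics in $2\pi c_1(A)$ have the same extremal field,
then an element of $\Aut^0(Z)$ carries one to the other.
\end{theorem}

\begin{lemma}\label{lem:unique}
If $H^1(Z,\cO)=H^2(Z,\cO)=0$, then any two extremal metrics
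$\omega_0,\omega_1$ in one real class differ by an element of $\Aut^0(Z)$.
\end{lemma}

\begin{proof}
Maximal compact subgroups are conjugate, so by (E1) we may assume that
the two metrics have the same group $I$. Choose rational classes
$B_k\to[\omega_0]/2\pi$. By (E2) there are $I$-invariant extremal metrics
$\omega_{0,k},\omega_{1,k}\in2\pi B_k$ tending to $\omega_0,\omega_1$.
A multiple of $B_k$ is the class of an ample line bundle \cite{Baily}.
By (E3) and Theorem~\ref{thm:polarized},
$a_k^*\omega_{1,k}=\omega_{0,k}$ for some $a_k\in\Aut^0(Z)$. The maps
$a_k^{\pm1}$ are uniformly Lipschitz, so a subsequence converges to some
$a\in\Aut^0(Z)$, and $a^*\omega_1=\omega_0$.
\end{proof}

\subsection{Test configurations for real classes}

We follow \cite{DR,SD}. A \emph{test configuration} for $(M,\Omega)$ is a
normal compact K\"ahler space $\mathcal X$, flat over $\PP^1$, with a lift
of the standard $\C^*$-action, an equivariant identification with
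$M\times(\PP^1\setminus0)$ away from the central fibre $\mathcal X_0$,
and an invariant real Bott--Chern class $\mathcal A$. This class must
equal the pullback of $\Omega$ away from $\mathcal X_0$, and must become
K\"ahler after adding a class from the base. The Donaldson--Futaki
invariant is
\begin{equation}\label{eq:df}
 \DF\coloneqq\frac14\Bigl(\frac{\bar S}3\,\mathcal A^3
       +K_{\mathcal X/\PP^1}\cdot\mathcal A^2\Bigr),
\end{equation}
computed on any resolution. \emph{Cohomological K-semistability} means
that always $\DF\geq0$. \emph{K-polystability} means in addition that
$\DF=0$ only for products, that is, when $\mathcal X$ is equivariantly
isomorphic to $M\times\C$ over $\C$, with a possibly nontrivial action on
$M$.

\section{Auxiliary bundles and embeddings}\label{sec:aux}

Throughout this section $\Omega$ and $C_S$ are fixed.

\subsection{The cohomology of a limit}

Let $\omega_j\to(Z,\omega_Z)$ and put $\Omega_Z\coloneqq[\omega_Z]/2\pi$.
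Let $N\subset Z$ be the complement of small disjoint open cones about the
points of $\Sigma$. Since $M$ is simply connected, each boundary
component of $\Phi_j(N)$ separates $M$. Cones are contractible, so
$\Phi_j^{-1}|_{\Phi_j(N)}$ extends to a continuous map
\[
 \pi_j:M\to Z
\]
that sends each component of $M\setminus\Phi_j(N)$ into the adjacent
closed cone. This map has degree one.

\begin{lemma}\label{lem:marking}
The surface $Z$ is projective and simply connected, and
$H^1(Z,\cO)=H^2(Z,\cO)=0$. After extraction, $\pi_j^*$ is independent of
$j$ and identifies $H^2(Z,\R)$ isometrically with a rational subspace of
$H^2(M,\R)$. Let $\beta\mapsto\beta_Z$ be the orthogonal projection onto
this subspace. Then
\[
 \Omega=\Omega_Z\in H^2(Z,\R),\qquad c_Z=c_1(Z).
\]
There is an integer $Q>0$, depending only on $C_S$, such that for every
$\beta\in H^2(M,\Z)$ the class $Q\beta_Z$ is the Chern class of a unique
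line bundle on $Z$.
\end{lemma}

\begin{proof}
\textit{Step 1. Consequences of degree one.}
The map $\pi_j$ is onto on fundamental groups and $\pi_j^*$ preserves the
intersection form, which is nondegenerate on $H^2(Z,\R)$. Hence $Z$ is
simply connected, $\pi_j^*$ is injective on $H^2(Z,\R)$, and $b^+(Z)=1$.
Hodge theory gives $H^1(Z,\cO)=H^2(Z,\cO)=0$. Therefore
$\Pic(Z)=H^2(Z,\Z)$, this group has no torsion, and $Z$ has a rational
K\"ahler class. So $Z$ is projective \cite{Baily}.

The components of $\partial N$ are rational homology spheres. Thus
$H^k(N,\R)=H^k(Z,\R)$ for $k=1,2$, and every $\gamma\in H^2(Z,\R)$ is
represented by a form supported inside $N$. Its extension by zero
represents $\pi_j^*\gamma$, so
\[
 \beta\cdot\pi_j^*\gamma=\int_N\Phi_j^*\beta\wedge\gamma .
\]
In other words, the orthogonal projection is $\Phi_j^*$. It takes $c$ to
$c_1(Z)$ because the complex structures converge. Also
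$\Omega_j\cdot\pi_j^*\gamma\to\Omega_Z\cdot\gamma$.

\textit{Step 2. The class $\Omega$.}
By the Hodge index theorem, the quadratic forms
\begin{equation}\label{eq:q}
 q_j(\beta)\coloneqq2(\beta\cdot\Omega_j)^2/\Omega_j^2-\beta^2
\end{equation}
converge to a positive definite form. For integral $\gamma$, Step~1 bounds
$q_j(\pi_j^*\gamma)$, so the integral classes $\pi_j^*\gamma$ take
finitely many values. We may therefore assume that $\pi_j^*$ is constant.
Then $\Omega$ projects to $[\omega_Z]/2\pi$, and these two classes have
the same square because the volume converges. Their difference has square
zero and is orthogonal to a class of positive square. Hence it vanishes.

\textit{Step 3. Denominators.}
Test the Sobolev inequality on a radial bump function supported in an
annulus of radius $r$ about a point with group $\Gamma$. Letting
$j\to\infty$ and then $r\to0$ gives
$|\Gamma|^{-1/2}\leq C\,C_S|\Gamma|^{-1}$ with $C$ universal. Let $Q$ be a
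common multiple of the orders allowed by this bound. It kills
$H^2(\partial N,\Z)$, so $Q\Phi_j^*\beta$ extends to a class in
$H^2(Z,\Z)=\Pic(Z)$.
\end{proof}

From now on every limit comes with such an identification.

\subsection{Bundles that are ample on every limit}

\begin{lemma}\label{lem:bundles}
There are line bundles $A_1,\dots,A_d$ on $M$ and numbers $\alpha_\nu>0$
with $\Omega=\sum_\nu\alpha_\nu c_1(A_\nu)$ that have the following
property. On every limit $Z$ there are line bundles $A_{\nu,Z}$ with
$c_1(A_{\nu,Z})=c_1(A_\nu)$. All $A_\nu$ and $A_{\nu,Z}$ are very ample
and have no higher cohomology, and corresponding tensor products on $M$
and $Z$ have equal Euler characteristics.
\end{lemma}

\begin{proof}
\textit{Step 1. Classes of curves.}
Let $C$ be an irreducible curve on a limit $Z$, and $\widetilde C$ its
strict transform on the minimal resolution $Y$. The pullback of $K_Z+C$
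is $K_Y+\widetilde C$ plus an effective exceptional $\Q$-divisor. Hence
$(K_Z+C)\cdot C\geq(K_Y+\widetilde C)\cdot\widetilde C\geq-2$. Also
$Q\beta\cdot C=Q\beta_Z\cdot C$ is an integer for all
$\beta\in H^2(M,\Z)$. By unimodularity, the class of $C$ lies in
\[
 \mathcal N\coloneqq\{\gamma\in Q^{-1}H^2(M,\Z):
 \ \Omega\cdot\gamma>0,\ \ \gamma^2-c\cdot\gamma\geq-2\}.
\]
This set does not depend on $Z$.

We claim that every class near $\Omega$ is positive on $\mathcal N$.
Otherwise $B_k\cdot\gamma_k\leq0$ for some $B_k\to\Omega$ and
$\gamma_k\in\mathcal N$. No element of $\mathcal N$ can occur infinitely
often, so $|\gamma_k|\to\infty$. A limit $v$ of $\gamma_k/|\gamma_k|$ is
nonzero and satisfies $\Omega\cdot v=0$ and $v^2\geq0$. This contradicts
the Hodge index theorem.

\textit{Step 2. Choice of the bundles.}
Let $W$ be the smallest rational subspace of $H^2(M,\R)$ containing
$\Omega$. By Lemma~\ref{lem:marking}, $W\subset H^2(Z,\R)$ for every $Z$.
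By Step~1 and the Nakai--Moishezon criterion, the rational points of one
neighbourhood of $\Omega$ in $W$ are ample on $M$ and on every $Z$. Write
$\Omega$ as a positive combination of finitely many of these points.
Clearing their denominators and multiplying by $Q$ gives ample line
bundles on $M$ and on every $Z$. For a tensor product $L$ of these
bundles, Riemann--Roch gives $\chi(L)=1+\frac12L\cdot(L+c)$ on both
surfaces.

For ample line bundles with a given Hilbert polynomial on normal
projective surfaces with rational singularities, one fixed power is very
ample and has no higher cohomology; see \cite[Theorem~2.4]{Matsusaka} or
\cite[Theorem~2.1.2]{Kollar}. We take these powers as the $A_\nu$.
\end{proof}

\subsection{Convergence of the embeddings}

Put $r_\nu\coloneqq h^0(M,A_\nu)=h^0(Z,A_{\nu,Z})$ and
\[
 \mathbf P\coloneqq\prod_\nu\PP^{r_\nu-1},\qquad
 G\coloneqq\prod_\nu SL(r_\nu,\C),\qquad K\coloneqq\prod_\nu SU(r_\nu).
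\]
Given a K\"ahler metric $\omega$ on $M$ or on $Z$, equip each auxiliary
bundle with a Hermitian metric whose curvature is $\omega$-harmonic. This
metric is unique up to a constant factor. Orthonormal bases for the
$L^2$ norms $\|\cdot\|$ define an embedding $\Psi$ into $\mathbf P$, which
we call \emph{unitary} for $\omega$. The unitary embeddings for $\omega$
form one $K$-orbit.

Let $\mathcal H$ be the Hilbert scheme of $\mathbf P$ with the Hilbert
polynomial of $M$. We embed it $G$-equivariantly in $\PP(E)$, where $E$
is a representation of $G$ with a $K$-invariant Hermitian norm. The
points $[\Psi(M)]$ all lie in one orbit, which we denote by $G[M]$.

\begin{lemma}\label{lem:embed}
Let $\omega_j\to(Z,\omega_Z)$ and let $\Psi_j$ be unitary for $\omega_j$.
After extraction the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item We have $\sup_M|s|\leq C\|s\|$ for $s\in H^0(M,A_\nu)$, with $C$
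independent of $j$.
\item If $\|s_j\|=1$, then a subsequence of $|s_j|\circ\Phi_j$ converges
locally uniformly on $Z^\circ$ to the pointwise norm of a nonzero section
of $A_{\nu,Z}$.
\item There is a unitary embedding $\Psi$ for $\omega_Z$ such that
$\Psi_j\Phi_j\to\Psi$ on $Z^\circ$ and $[\Psi_j(M)]\to[\Psi(Z)]$ in
$\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. The connections.}
Fix $A=A_\nu$, and let $\eta_j$ be the $\omega_j$-harmonic form in
$c_1(A)$. Its trace is a constant bounded in $j$, and
$\|\eta_j\|_2^2=q_j(c_1(A))$ is bounded. By elliptic estimates,
$\Phi_j^*\eta_j$ subconverges smoothly on $Z^\circ$ to a closed and
coclosed $L^2$ form $\eta$. In real dimension four, points admit cutoff
functions with $\|d\chi\|_2\to0$. So both equations hold weakly across
$\Sigma$, and $\eta$ is a smooth harmonic form on $Z$. Restricting to $N$
shows that its class is $c_1(A_Z)$.

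As topological bundles $A\cong\pi_j^*A_Z$, so we can identify $\Phi_j^*A$
unitarily with $A_Z$ over $N$. The two Chern connections differ by
$\sqrt{-1}a_j$, where $da_j\to0$ smoothly. Since $H^1(N,\R)=0$, Hodge
theory on $N$ gives functions $b_j$ with $a_j-db_j\to0$. After the
corresponding gauge changes the connections converge on $N$. Shrinking
the cones and taking a diagonal sequence, we obtain convergence on
$Z^\circ$.

\textit{Step 2. The sections.}
The bound on the trace gives the Bochner inequality $\Delta|s|\geq-C|s|$.
Moser iteration with the Sobolev bound proves (a). Hence the orthonormal
bases defining $\Psi_j$ subconverge on $Z^\circ$ to holomorphic sections,
which extend to the normal surface $Z$. The volume of
$M\setminus\Phi_j(N)$ tends to that of the cones, which is as small as we
like. By (a) the limits are therefore orthonormal, and by
Lemma~\ref{lem:bundles} they form a basis. This proves (b) and the
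convergence $\Psi_j\Phi_j\to\Psi$.

Any limit of $[\Psi_j(M)]$ in $\mathcal H$ contains $\Psi(Z^\circ)$, and so
contains the reduced scheme $\Psi(Z)$. The two schemes have the same
Hilbert polynomial, so they are equal.
\end{proof}

\section{Convergence and degeneration}\label{sec:conv}

For a Hermitian element $\Lambda\in\Lie G$, let $G_\Lambda$ and
$K_\Lambda$ be its centralizers in $G$ and $K$. The group $G_\Lambda$ is
connected.

\subsection{Extremal limits in the Hilbert scheme}

Let $(Z,\omega_Z)$ be an extremal limit, $\Psi$ a unitary embedding, and
$p=[\Psi(Z)]$. We call $p$ an \emph{extremal point}.

\begin{lemma}\label{lem:extremal}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a unique Hermitian $\Lambda\in\Lie G$ with
$\Psi F_\tau=e^{\tau\Lambda}\Psi$. We call it the \emph{generator}. The
identity component of the stabilizer of $p$ in $G_\Lambda$ is the
complexification of a compact subgroup of $K$ that acts on $Z$ by
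isometries. In particular this stabilizer is reductive.
\item If two extremal points lie in one $G$-orbit, then they lie in one
$K$-orbit and the two limits are holomorphically isometric.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Aut^0(Z)$ preserves each $A_{\nu,Z}$, since $\Pic(Z)$ is
discrete. The linear systems are complete, so the Lie algebra of the
stabilizer $G_p$ is the algebra of holomorphic vector fields on $Z$. If
$a\in\Isom^0(\omega_Z)$, then $\Psi a$ is again unitary. Hence Killing
fields lie in $\Lie K$. Since $J\nabla S$ is a Killing field, (a) follows
from (E1).

In (b), the element of $G$ induces a biholomorphism $b:Z\to Z'$ that
preserves the auxiliary bundles. So $b^*\omega_{Z'}$ and $\omega_Z$ are
cohomologous. By Lemma~\ref{lem:unique}, $ba$ is an isometry for some
$a\in\Aut^0(Z)$. Then $\Psi'ba$ is unitary for $\omega_Z$, so it belongs
to $K\Psi$.
\end{proof}

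Let $T\subset K$ be a torus that preserves $\Psi(Z)$ and acts on it by
isometries, and put $\mathfrak a\coloneqq\sqrt{-1}\Lie T$. Since
$b_1(Z)=0$, each $\xi\in\mathfrak a$ acts on $Z$ as the gradient of a
unique function $u_\xi$ of mean zero. We call $\xi$ \emph{integral} if its
eigenvalues are integers, and then put
$\lambda_\xi(z)\coloneqq z^{-\xi}$. The main example of $T$ is the closure
$T_\Lambda$ of $\{e^{\sqrt{-1}s\Lambda}:s\in\R\}$, for which
$u_\Lambda=(S-\bar S)/2$. Write $\vartheta\coloneqq\omega_Z/2\pi$.

\begin{lemma}\label{lem:futaki}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The eigenvalues of the generator lie in the countable field
$\mathbb F\coloneqq\Q(\alpha_1,\dots,\alpha_d)$.
\item Let $\xi\in\mathfrak a$ be integral, $x\in G[M]$ and
$y=\lim_{z\to0}\lambda_\xi(z)x$. Suppose that $p\in\overline{G_\xi y}$.
Then $(M,\Omega)$ has a test configuration whose central fibre is the
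scheme represented by $y$, with the class
$\sum_\nu\alpha_\nu c_1(\cO_\nu(1))$. This fibre is normal, reduced and
irreducible, and
\[
 \DF=-\frac14\int_Zu_\xi S\,\vartheta^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. A Chern--Weil computation.}
Let $\xi$ be integral. For $m=1,2$ let $\mathcal Z_m\to\PP^m$ be the
quotient of $Z\times(\C^{m+1}\setminus0)$ by
$z\cdot(q,w)=(\lambda_\xi(z)q,zw)$. Thus $\mathcal Z_1$ is the
compactified product configuration of $Z$. Let $L$ be $A_{\nu,Z}$ or
$K_Z^{-1}$, with its $T$-invariant metric and Chern form $\theta_L$. Put
\[
 f_L\coloneqq\frac d{ds}\Big|_{s=0}\log|e^{s\xi}v|,\qquad0\neq v\in L^{-1}.
\]
The bundle induced by $L^{-1}$ on $\mathcal Z_m$ has the metric
$|[v,w]|=|\lambda_\xi(1/|w|)v|$. In the chart $w=(t,1)$ this is
$|e^{s\xi}v|$ with $s=\frac12\log(1+|t|^2)$. So along the fibre $t=0$ the
Chern form of the bundle induced by $L$ is $\theta_L+f_L\sigma$, where
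$\sigma$ is the Fubini--Study form in $c_1(\cO(1))$. By
$U(m+1)$-symmetry every fibre gives the same integrals.

The function $f\coloneqq\sum_\nu\alpha_\nu f_{A_{\nu,Z}}$ satisfies
$\mathcal L_\xi\omega_Z=2\ddc f$, so $f-u_\xi$ is constant. For
$L=K_Z^{-1}$ we have $f_L=-\frac12\operatorname{div}\xi$, which has
integral zero, and $2\theta_L\wedge\vartheta=S\vartheta^2$. Let
$\mathcal A_m$ be the class on $\mathcal Z_m$ induced by
$\sum_\nu\alpha_\nu c_1(A_{\nu,Z})$. Integrating over the fibres gives
\begin{equation}\label{eq:cw}
 \mathcal A_1^3=3\int_Zf\vartheta^2,\qquad
 \mathcal A_2^4=6\int_Zf^2\vartheta^2,\qquad
 K_{\mathcal Z_1/\PP^1}\cdot\mathcal A_1^2=-\int_ZfS\vartheta^2 .
\end{equation}
By Lemma~\ref{lem:marking}, the mean of $S$ on $Z$ is $\bar S$.

\textit{Step 2. Proof of \textnormal{(a)}.}
Intersection numbers of orbifold line bundles are rational. So the
numbers in \eqref{eq:cw} lie in $\mathbb F$, as do $\Omega^2$ and
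$\bar S$. Hence $\int u_\xi^2\vartheta^2$ and $\int u_\xi S\vartheta^2$
lie in $\mathbb F$ for every integral $\xi$. Take $T=T_\Lambda$, choose an
integral basis $\xi_a$ of $\mathfrak a$, and write
$\Lambda=\sum_al_a\xi_a$. Then
\[
 \sum_al_a\int_Zu_{\xi_a}u_{\xi_b}\vartheta^2
   =\frac12\int_Zu_{\xi_b}S\vartheta^2 .
\]
By polarization, this positive definite system has coefficients in
$\mathbb F$. So $l_a\in\mathbb F$. The $\xi_a$ commute and have integer
eigenvalues, which proves (a).

\textit{Step 3. Proof of \textnormal{(b)}.}
The points of $\mathcal H$ that represent normal, reduced and irreducible
schemes form a $G$-invariant open set. It contains $p$, and hence $y$.
Pull back the universal family by $z\mapsto\lambda_\xi(z)x$ and compactify
it trivially at infinity. The result $\mathcal X$ is flat over $\PP^1$
with normal fibres, so it is normal. It lies in the $\mathbf P$-bundle
over $\PP^1$ formed in the same way as $\mathcal Z_1$. On that bundle the
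class $\mathcal A=\sum_\nu\alpha_\nu c_1(\cO_\nu(1))$ is invariant and
relatively K\"ahler. So $(\mathcal X,\mathcal A)$ is a test configuration
for $(M,\Omega)$.

Let $\mathcal L=\bigotimes_\nu\cO_\nu(k_\nu)$ with positive integers
$k_\nu$. On a normal test configuration, the total weight of the action
on $H^0(\mathcal X_0,\mathcal L^k)$ is
\[
 \tfrac16\mathcal L^3\,k^3
 -\tfrac14(K_{\mathcal X/\PP^1}\cdot\mathcal L^2)\,k^2+O(k),
\]
by the formula of Wang and Odaka \cite[Proposition~3.12]{BHJ}. For large
$k$ these section spaces form an equivariant vector bundle over
$\mathcal H$. The set $\overline{G_\xi y}$ is connected and is fixed
pointwise by $\lambda_\xi$, so the weights at $y$ and at $p$ agree.
Therefore $\mathcal X$ and $\mathcal Z_1$ have the same two intersection
numbers. These numbers are polynomials in the $k_\nu$, so they also agree
at $k_\nu=\alpha_\nu$. Now \eqref{eq:df} and \eqref{eq:cw} give
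$4\DF=\int f(\bar S-S)\vartheta^2=-\int u_\xi S\vartheta^2$.
\end{proof}

\subsection{Two lemmas on linear actions}

\begin{lemma}\label{lem:flag}
Let $\Lambda\in\Lie G$ be Hermitian and let $g_n\in G$ satisfy
$\operatorname{dist}(g_n,K_\Lambda e^\Lambda)\to0$. Let $x_{n+1}=g_nx_n$
in $\PP(E)$. Then there is $x\in Gx_0$ such that all accumulation points
of $(x_n)$ lie in $\overline{G_\Lambda y}$, where
$y\coloneqq\lim_{s\to+\infty}e^{s\Lambda}x$.
\end{lemma}

\begin{proof}
\textit{Step 1. An invariant flag.}
Write $\Lie G=\mathfrak p\oplus\mathfrak n$, where
$\operatorname{ad}\Lambda$ has nonpositive eigenvalues on $\mathfrak p$
and positive eigenvalues on $\mathfrak n$. Let $P$ be the parabolic
subgroup with Lie algebra $\mathfrak p$. The map $\zeta\mapsto e^\zeta P$
is a chart from $\mathfrak n$ into $G/P$. In this chart the elements
$(ke^\Lambda)^{-1}$, $k\in K_\Lambda$, act linearly, with norm at most
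some $\theta<1$. So on the closed unit ball $\mathbb B\subset\mathfrak n$
we have, for large $n$,
\[
 |g_n^{-1}\cdot\zeta|\leq\theta|\zeta|+\varepsilon_n,\qquad
 \varepsilon_n\to0 .
\]
In particular $g_n^{-1}\mathbb B\subset\mathbb B$ for $n\geq n_0$. The
nested compact sets $g_{n_0}^{-1}\cdots g_m^{-1}\mathbb B$ have a common
point $\zeta_{n_0}$. The sequence $\zeta_{n+1}\coloneqq g_n\cdot\zeta_n$
then stays in $\mathbb B$. From
$|\zeta_n|\leq\theta|\zeta_{n+1}|+\varepsilon_n$ we get $\zeta_n\to0$.

Replace $x_n$ by $e^{-\zeta_n}x_n$ and $g_n$ by
$e^{-\zeta_{n+1}}g_ne^{\zeta_n}$. This preserves the hypotheses, the
$G$-orbit and the accumulation points. Now $g_n\in P$ for $n\geq n_0$.

\textit{Step 2. The top weight dominates.}
Put $x=x_{n_0}$, and choose lifts $v_n\in E$ with $v_{n+1}=g_nv_n$. Let
$\chi$ be the largest eigenvalue of $\Lambda$ that occurs in $v_{n_0}$.
The group $P$ preserves the sums of eigenspaces $E_{\leq\chi}$ and
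$E_{<\chi}$, and acts on their quotient $E_\chi$ through its Levi factor
$G_\Lambda$. Thus $v_n=w_n+r_n$ with $r_n\in E_{<\chi}$ and
$w_n\in G_\Lambda w_{n_0}\subset E_\chi$, and $y=[w_{n_0}]$. The hypothesis
on $g_n$ gives, for some $\chi'<\chi$,
\[
 |w_{n+1}|=(e^\chi+o(1))|w_n|,\qquad
 |r_{n+1}|\leq(e^{\chi'}+o(1))|r_n|+o(1)|w_n| .
\]
Hence $|r_n|/|w_n|\to0$. So $(x_n)$ has the same accumulation points as
the sequence $[w_n]\in G_\Lambda y$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let an algebraic group $R$ act linearly on $E$, let $y\in\PP(E)$, and put
$X=\overline{Ry}$. If $p\in X$ has reductive stabilizer, then
$p=\lim_{z\to0}\lambda(z)x$ for some $x\in Ry$ and some one-parameter
subgroup $\lambda$ of that stabilizer. The points of $X$ with reductive
stabilizer form finitely many orbits.
\end{lemma}

\begin{proof}
Let $H$ be the identity component of the stabilizer of $p=[v]$, and let
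$\mathfrak r,\mathfrak h$ be the Lie algebras of $R,H$. Choose an
$H$-invariant complement $E'$ to $\C v+\mathfrak rv$ in $E$. The slice
$\mathcal S\coloneqq\{[v+w]:w\in E'\}$ is a linear representation of $H$
with origin $p$. Its codimension is $\dim\mathfrak r-\dim\mathfrak h$. Let
$\mathcal S^\circ$ be the set where $\mathcal S$ is transverse to the
$R$-orbits. It is Zariski open and $H$-invariant, and it contains $p$.

For $q\in\mathcal S^\circ$ the map
$\mathfrak r\to T_q\PP(E)/T_q\mathcal S$ is onto, so its kernel is exactly
$\mathfrak h$. Hence $Ry\cap\mathcal S^\circ$ is a smooth variety in which
every $H$-orbit is open. It therefore consists of finitely many
$H$-orbits. Remove from $\mathcal S^\circ$ the closures of those that do
not have $p$ in their closure. Then $Ry\cap\mathcal S^\circ$ lies in the
null cone of $\mathcal S$, which is closed. The action map
$R\times\mathcal S^\circ\to\PP(E)$ is a submersion, so
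$Ry\cap\mathcal S^\circ$ is dense in $X\cap\mathcal S^\circ$. By the
Hilbert--Mumford criterion, every point of $X\cap\mathcal S^\circ$ is thus
carried to $p$ by a one-parameter subgroup of $H$. This proves the first
assertion.

It also shows that $p\in\overline{Rq}$ for all $q$ in the Zariski open
subset $X\cap R\mathcal S^\circ$ of $X$. If such a $q$ has
$\dim Rq=\dim Rp$, then $Rq=Rp$. So in the set of points of $X$ with
reductive stabilizer of a given dimension, every orbit is relatively
Zariski open. This set is noetherian, so it has finitely many orbits.
\end{proof}

\subsection{The limit of one flow}\label{sec:one}

Let $\omega(t)$ be the flow in Theorem~\ref{thm:main}. Apply
Section~\ref{sec:aux} with its Sobolev bound. For integers $n\geq0$ choose
unitary embeddings $\Psi_n$ for $\omega(n)$, and write
\[
 \Psi_{n+1}=g_n\Psi_n,\qquad g_n\in G,\qquad x_n\coloneqq[\Psi_n(M)] .
\]
Replacing each $\Psi_n$ by $k_n\Psi_n$, $k_n\in K$, conjugates $g_n^*g_n$
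by $k_n$. So we may assume that $g_n^*g_n=e^{2\Lambda_n}$, where
$\Lambda_n$ is \emph{ordered}, meaning real and diagonal with
nonincreasing entries in each factor.

\begin{lemma}\label{lem:step}
Every sequence of integers tending to infinity has a subsequence $n_j$
along which $x_{n_j}$ tends to an extremal point $p$, given by a limit of
$\omega(n_j)$, and
\[
 g_{n_j}\to ke^\Lambda,\qquad\Lambda_{n_j}\to\Lambda,\qquad
 \Lambda_{n_j+1}\to\Lambda .
\]
Here $\Lambda$ is the generator at $p$, and $k\in K_\Lambda$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:flow} we may assume that
$\omega(n_j+\tau)\to(Z,F_\tau^*\omega_Z)$. The maps $\Phi_j$ do not depend
on $\tau$, so neither do the bundles $A_{\nu,Z}$. By
Lemma~\ref{lem:embed} we may assume that
\[
 \Psi_{n_j}\Phi_j\to\Psi,\qquad g_{n_j}\Psi_{n_j}\Phi_j\to\Psi',
\]
where $\Psi$ is unitary for $\omega_Z$ and $\Psi'$ is unitary for
$F_1^*\omega_Z$. The embedding $\Psi F_1=e^\Lambda\Psi$ is also unitary for
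$F_1^*\omega_Z$. Hence $\Psi'=ke^\Lambda\Psi$ for some $k\in K$.

In each factor of $\mathbf P$, the image of $Z$ is irreducible and lies in
no hyperplane. So the image of $Z^\circ$ contains $r_\nu+1$ points in
general position. A projective transformation depends continuously on
such a set of points and on its image. After extraction, and after
changing $k$ by a central element, we get $g_{n_j}\to ke^\Lambda$.
Therefore $\Lambda_{n_j}\to\Lambda$, and $\Lambda$ is ordered.

The same argument applies to the sequence $n_j+1$, whose limiting
embedding $\Psi'$ has generator $k\Lambda k^{-1}$. It shows that
$\Lambda_{n_j+1}\to k\Lambda k^{-1}$ and that this element is ordered.
Conjugate ordered elements are equal, so $k\in K_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) for one flow]
We twice use the following elementary fact. In a compact metric space, a
sequence whose consecutive distances tend to zero has a connected set of
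accumulation points. If that set is countable, the sequence converges.

\textit{Step 1. The generator.}
By Lemma~\ref{lem:step}, the sequence $\Lambda_n$ is bounded and
$\Lambda_{n+1}-\Lambda_n\to0$. By Lemma~\ref{lem:futaki}(a), its
accumulation points have entries in $\mathbb F$. So $\Lambda_n$ converges
to some $\Lambda$, and
$\operatorname{dist}(g_n,K_\Lambda e^\Lambda)\to0$.

\textit{Step 2. The Hilbert point.}
Lemma~\ref{lem:flag} gives $x\in G[M]$ such that every accumulation point
$p$ of $(x_n)$ satisfies
\begin{equation}\label{eq:orbit}
 p\in\overline{G_\Lambda y},\qquad y=\lim_{s\to+\infty}e^{s\Lambda}x .
\end{equation}
Each such $p$ is an extremal point with generator $\Lambda$. By
Lemmas~\ref{lem:extremal}(a) and~\ref{lem:slice}, these points lie in
finitely many $G_\Lambda$-orbits. By Lemma~\ref{lem:extremal}(b), they lie
in finitely many $K$-orbits. In Lemma~\ref{lem:step} we have
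$x_{n_j+1}\to ke^\Lambda p=kp$, so the distance from $Kx_n$ to $Kx_{n+1}$
tends to zero. Hence $Kx_n$ converges in $K\backslash\mathcal H$. By
Lemma~\ref{lem:extremal}(b) again, all limits along integer times are
holomorphically isometric.

\textit{Step 3. Real times.}
Let $(Z,\omega_Z)$ be a limit along $t_j\to\infty$, and assume that
$\lfloor t_j\rfloor-t_j\to\tau$. Then
$\omega(\lfloor t_j\rfloor)\to(Z,F_\tau^*\omega_Z)$, and this limit is
holomorphically isometric to $(Z,\omega_Z)$. So all limits agree. A
holomorphic isometry intertwines the groups $F_\tau$, so the limiting
flows agree too. Thus every sequence of times has a subsequence that
converges as in Theorem~\ref{thm:flow} to one and the same limiting flow.
Hence the whole flow converges geometrically.
\end{proof}

\subsection{Comparison of two flows}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}(1)]
Let $\omega(t)$ and $\omega'(t)$ start at admissible metrics in
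$2\pi\Omega$. Apply Section~\ref{sec:aux} with a Sobolev bound valid for
both. Primes will refer to the second flow.

\textit{Step 1. The potentials.}
Choose potentials that evolve by $\partial_t\varphi=S-\bar S$, and put
$\psi=\varphi'-\varphi$, so that $\omega'=\omega+\ddc\psi$. The Mabuchi
distance $d_2(\varphi(t),\varphi'(t))$ does not increase; see \cite{CC},
and \cite[Theorem~2.12 and Proposition~6.1]{BDL} for a version that
assumes only these two flows. By \cite[Theorem~3]{Darvas},
\begin{equation}\label{eq:darvas}
 \int_M\psi^2(dV+dV')\leq C\,d_2(\varphi,\varphi')^2\leq C'
 \qquad\text{for all }t .
\end{equation}

\textit{Step 2. The norms on sections.}
Choose times $t_j\to\infty$ along which Lemma~\ref{lem:embed} applies to
both flows. For a tuple $s=(s_1,\dots,s_d)$ of nonzero sections of the
$A_\nu$, put
\[
 |s|\coloneqq\prod_\nu|s_\nu|^{\alpha_\nu},\qquad
 \|s\|\coloneqq\prod_\nu\|s_\nu\|^{\alpha_\nu}.
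\]
The harmonic curvature forms, summed with weights $\alpha_\nu$, give
$\omega$. So after rescaling one of the Hermitian metrics we have
$|s|=e^{\psi/2}|s|'$.

We claim that $\|s\|\leq C\|s\|'$ at all times $t_j$. If not, along a
subsequence there are tuples $s$ with every $\|s_\nu\|=1$ and with
$\|s\|'\to0$. Apply Lemma~\ref{lem:embed}(b), and choose a closed ball
$\mathbb D\subset Z^\circ$ on which none of the limiting sections
vanishes. Then $|s|\geq\varepsilon>0$ on $\Phi_j(\mathbb D)$. The volume of
this set is bounded below, so by \eqref{eq:darvas} it contains a point
where $\psi\leq C$. At that point Lemma~\ref{lem:embed}(a) gives
$\varepsilon\leq e^{\psi/2}|s|'\leq C\|s\|'\to0$, a contradiction. By
symmetry,
\[
 C^{-1}\leq\prod_\nu\bigl(\|s_\nu\|'/\|s_\nu\|\bigr)^{\alpha_\nu}\leq C .
\]

\textit{Step 3. The limits.}
Write $\Psi_j'=h_j\Psi_j$ for the unitary embeddings, with $h_j\in G$.
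Varying one $s_\nu$ at a time in the last inequality bounds the ratio of
the extreme singular values in each factor of $h_j$. So $h_j$
subconverges in $G$, and the two limiting Hilbert points lie in one
$G$-orbit. Lemma~\ref{lem:extremal}(b) completes the proof.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $\omega_Z$ is not cscK. Take $x,y,p$ as in \eqref{eq:orbit},
and $T=T_\Lambda$. Decompose a lift of $x$ into nonzero $T$-weight vectors
$v_\chi$. Distinct weights take distinct values on $\Lambda$, because
$\Lambda$ generates $T$. Hence $y=[v_{\chi_0}]$ for a single weight
$\chi_0$. The inequalities
\[
 \chi_0(\xi)>\chi(\xi)\quad(\chi\neq\chi_0),\qquad
 \int_Zu_\xi S\,\vartheta^2>0
\]
define an open cone in $\mathfrak a$. It contains $\Lambda$, since
$u_\Lambda=(S-\bar S)/2\neq0$. So it contains an integral $\xi$. Then
$\lim_{z\to0}\lambda_\xi(z)x=y$ and $G_\Lambda\subset G_\xi$.
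Lemma~\ref{lem:futaki}(b) gives a test configuration with normal, reduced
and irreducible central fibre and with $\DF<0$. This contradicts
semistability.
\end{proof}

\begin{proposition}\label{prop:product}
Let $(Z,\omega_Z)$ be a cscK limit in the sense of
Definition~\ref{def:limit}. Suppose that every test configuration for
$(M,\Omega)$ with $\DF=0$ and with normal, reduced and irreducible central
fibre is a product. Then $Z$ is smooth, and some biholomorphism
$F:M\to Z$ makes $F^*\omega_Z$ a cscK metric in $2\pi\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:embed}, $Z$ gives an extremal point
$p\in\overline{G[M]}$. Its generator is zero, so $G_p$ is reductive. By
Lemma~\ref{lem:slice}, $p=\lim_{z\to0}\lambda(z)x$ for some $x\in G[M]$ and
some one-parameter subgroup $\lambda$ of $G_p$. Conjugating $\lambda$ in
$G_p$ and moving $x$ accordingly, we may assume that $\lambda(S^1)$ lies
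in the compact group of Lemma~\ref{lem:extremal}(a). Apply
Lemma~\ref{lem:futaki}(b) with $T=\lambda(S^1)$ and $y=p$. Since $S$ is
constant, we obtain a test configuration with central fibre $Z$ and
$\DF=0$.

This configuration is a product. The product structure gives a
biholomorphism $F$ from the fibre $M$ over $1$ to the fibre $Z$ over $0$,
and $F$ is homotopic in $\mathcal X$ to the inclusion of $M$. Restricting
$\mathcal A$ to the two fibres gives $F^*\Omega_Z=\Omega$. The surface
underlying $Z$ is smooth, so its local fundamental groups $\Gamma$ are
trivial. Hence $F^*\omega_Z$ is a smooth metric.
\end{proof}

Part~(3) of Theorem~\ref{thm:main} follows from part~(2) and
Proposition~\ref{prop:product}. Both use only configurations with normal,
reduced and irreducible central fibre, which proves the last sentence of
the theorem.

\section{Closedness and continuation}\label{sec:cont}

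\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $D_0$ be the set of $B\in D$ such that $2\pi B$ contains a cscK
metric. It contains $\Omega$ by part~(3). Since $\Aut^0(M)=\{1\}$, each of
these metrics is unique in its class \cite{BB}.

\textit{Step 1. Openness.}
At a cscK metric, the derivative of the scalar curvature with respect to
the potential is minus the Lichnerowicz operator. There are no
holomorphic vector fields, so this operator is invertible on functions of
mean zero. The implicit function theorem gives cscK metrics in all nearby
classes, depending smoothly on the class \cite{LS}. Thus $D_0$ is open in
$D$, and the dependence on $B$ is locally smooth.

\textit{Step 2. Closedness.}
Let $B_j\in D_0$ tend to $B\in D$. By Theorem~\ref{thm:static}, the
corresponding metrics subconverge to a cscK limit in the sense of
Definition~\ref{def:limit}, with $B$ in place of $\Omega$. Since $(M,B)$ is
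K-polystable, Proposition~\ref{prop:product} gives $B\in D_0$.

As $D$ is connected, $D_0=D$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Baily} W.~L. Baily, On the imbedding of V-manifolds in projective
space, \emph{Amer. J. Math.} 79 (1957), 403--430.

\bibitem{BB} R.~Berman and B.~Berndtsson, Convexity of the K-energy on the
space of K\"ahler metrics and uniqueness of extremal metrics,
\emph{J. Amer. Math. Soc.} 30 (2017), 1165--1196.

\bibitem{BDL} R.~Berman, T.~Darvas and C.~H. Lu, Convexity of the extended
K-energy and the large time behavior of the weak Calabi flow,
\emph{Geom. Topol.} 21 (2017), 2945--2988.

\bibitem{BHJ} S.~Boucksom, T.~Hisamoto and M.~Jonsson, Uniform
K-stability, Duistermaat--Heckman measures and singularities of pairs,
\emph{Ann. Inst. Fourier} 67 (2017), 743--841.

\bibitem{Calabi} E.~Calabi, Extremal K\"ahler metrics II, in
\emph{Differential Geometry and Complex Analysis}, Springer, 1985,
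95--114.

\bibitem{CC} E.~Calabi and X.~X. Chen, The space of K\"ahler metrics II,
\emph{J. Differential Geom.} 61 (2002), 173--193.

\bibitem{CLW} X.~X. Chen, C.~LeBrun and B.~Weber, On conformally K\"ahler,
Einstein manifolds, \emph{J. Amer. Math. Soc.} 21 (2008), 1137--1168.

\bibitem{CSW} X.~X. Chen, S.~Sun and B.~Wang, K\"ahler--Ricci flow,
K\"ahler--Einstein metric, and K-stability, \emph{Geom. Topol.} 22 (2018),
3145--3173.

\bibitem{ChenWeber} X.~X. Chen and B.~Weber, Moduli spaces of critical
Riemannian metrics with $L^{n/2}$ norm curvature bounds, arXiv:0705.4440.

\bibitem{Darvas} T.~Darvas, The Mabuchi geometry of finite energy classes,
\emph{Adv. Math.} 285 (2015), 182--219.

\bibitem{DR} R.~Dervan and J.~Ross, K-stability for K\"ahler manifolds,
\emph{Math. Res. Lett.} 24 (2017), 689--739.

\bibitem{Donaldson} S.~K. Donaldson, Stability, birational transformations
and the K\"ahler--Einstein problem, \emph{Surv. Differ. Geom.} 17 (2012),
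203--228.

\bibitem{FM} A.~Futaki and T.~Mabuchi, Bilinear forms and extremal
K\"ahler vector fields associated with K\"ahler classes,
\emph{Math. Ann.} 301 (1995), 199--210.

\bibitem{Kollar} J.~Koll\'ar, Toward moduli of singular varieties,
\emph{Compositio Math.} 56 (1985), 369--398.

\bibitem{LS} C.~LeBrun and S.~R. Simanca, On the K\"ahler classes of
extremal metrics, in \emph{Geometry and Global Analysis} (Sendai, 1993),
255--271; Extremal K\"ahler metrics and complex deformation theory,
\emph{Geom. Funct. Anal.} 4 (1994), 298--336.

\bibitem{LW} H.~Li and B.~Wang, Calabi-energy sublevels, K-stability and
Calabi flow, arXiv:2611.14189.

\bibitem{LongTime} H.~Li, B.~Wang and K.~Zheng, Long-time existence of the
Calabi flow on K\"ahler surfaces with bounded Sobolev constants,
arXiv:2610.05217.

\bibitem{Compactness} H.~Li, B.~Wang and K.~Zheng, second paper of the
series (compactness), 2026. Quoted as stated in \cite[Theorem~2.2]{LWZ}.

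\bibitem{Polarized} H.~Li, B.~Wang and K.~Zheng, third paper of the series
(polarized surfaces), 2026. Quoted as described in
\cite[Section~2.3]{LWZ}.

\bibitem{LWZ} H.~Li, B.~Wang and K.~Zheng, Calabi flow in the controlled
K\"ahler cone, arXiv:2611.19934.

\bibitem{Matsusaka} T.~Matsusaka, On polarized normal varieties, I,
\emph{Nagoya Math. J.} 104 (1986), 175--211.

\bibitem{SD} Z.~Sj\"ostr\"om Dyrefelt, On K-polystability of cscK
manifolds with transcendental cohomology class,
\emph{Int. Math. Res. Not.} (2020), 2769--2817.

\bibitem{TV} G.~Tian and J.~Viaclovsky, Moduli spaces of critical
Riemannian metrics in dimension four, \emph{Adv. Math.} 196 (2005),
346--372.

\bibitem{TV2} G.~Tian and J.~Viaclovsky, Volume growth, curvature decay,
and critical metrics, \emph{Comment. Math. Helv.} 83 (2008), 889--911.

\bibitem{ZZ} J.~Zhang and K.~Zhou, On the geometry of non-collapsed
polarized cscK surfaces, arXiv:2606.02816.

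\end{thebibliography}
\end{document}
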